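\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\pto}{\xrightarrow{\mathbb{P}}}
\newcommand{\CM}{\mathrm{CM}_n(\bar d^{(n)})}

\begin{document}
\title{A short proof of the optimality of degree-greedy independent sets in Configuration Model graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jonckheere and S\'aenz gave a condition on the degree distribution of a Configuration Model under which the degree-greedy algorithm finds an independent set whose size is within $\mathcal{O}_{\mathbb{P}}(n^\varepsilon)$ of the maximum, for every $\varepsilon>0$. We give a short proof of their theorem whose only probabilistic tools are Chebyshev's inequality and a union bound. It shows that, with high probability, the set found is exactly maximum, however ties are broken. The argument also yields their multi-step criterion, and it extends to degree distributions of infinite variance.
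\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if no edge joins two of its members. The largest size of such a set is the \emph{independence number} $\alpha(G)$, and an independent set of that size is called \emph{maximum}. Computing $\alpha(G)$ is NP-hard, so it is natural to ask on which random graphs a simple algorithm attains it.

A sequential algorithm selects a vertex, deletes it together with its neighbours, and repeats this in the \emph{remaining graph} until nothing is left. The selected vertices form an independent set. For uniformly random selections, its size in random graphs with given degrees was determined in \cite{BJM,BJL}. The \emph{degree-greedy} algorithm always selects a vertex of minimum degree in the remaining graph. See \cite{HR} for its worst-case behaviour and \cite{W} for random regular graphs. We write $\sigma_{DG}(G)$ for the number of vertices it selects.

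\paragraph{Characterisation of maximum independent sets.}
Selecting a \emph{leaf}, that is, a vertex of degree $1$, is never a mistake. This observation goes back to the work of Karp and Sipser on matchings \cite{KS}. In an Erd\H{o}s--R\'enyi graph of mean degree below $e$, repeated removal of leaves and their neighbours leaves only isolated vertices and a few disjoint cycles \cite{AFP}, so the degree-greedy algorithm is optimal there. For Configuration Models with bounded degrees, Chatterjee, Lee and Zhu \cite{CLZ} found the size of what is left up to $o_{\mathbb{P}}(n)$, under a stability condition.

Our subject is the main theorem of Jonckheere and S\'aenz \cite[Theorem 2.1]{JS}, which gives an explicit condition for $\alpha(G)-\sigma_{DG}(G)=\mathcal{O}_{\mathbb{P}}(n^\varepsilon)$ in the Configuration Model. Their proof is the only one we know. It first pairs the leaves and computes, by the second moment method, the degrees of the vertices that survive. A percolation argument and the giant component theorem show that the remaining graph is subcritical. A hydrodynamic limit, which requires an infinite system of differential equations, convergence of stopping times and an urn estimate, shows that its degrees have exponential tails. A branching process comparison and a bound on the largest subcritical component then control the components with cycles. Finally, the algorithm is coupled with a run on a spanning forest.

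\paragraph{Contribution.}
We keep the first of these steps and replace all the others by a deterministic lemma and a union bound. The point is that the algorithm makes no mistakes on disjoint cycles either. It can therefore fail only if $G$ contains a connected subgraph with two cycles, none of whose vertices is adjacent to a leaf. This is a property of the graph alone, and we rule it out without following the algorithm in time or estimating the size of any component. The whole proof is in Sections \ref{sec:det}--\ref{sec:main} and uses no outside result. It gives $\sigma_{DG}(G)=\alpha(G)$ with high probability, which was left open in \cite[Section 4]{JS}.

The counting device is classical. Paths with two extra edges are used to show that subcritical random graphs have at most one cycle per component \cite[Chapter 5]{JLR}. They were called bicycles in the work of Chv\'atal and Reed on random 2-SAT \cite{CR}; see \cite{CFS} for 2-SAT with prescribed degrees. Our estimate is a variant of Janson's bound on the number of paths in the Configuration Model \cite[Section 5]{Jsus}. What we add is the reduction of the theorem of \cite{JS} to this count.

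\section{Main results}

We begin with a criterion for a fixed graph and a bound on the probability that it fails. We then state the main theorem, its multi-step version and two applications.

\subsection{First characterisation of degree-greedy optimality}

\paragraph*{Criterion for deterministic graphs.}
Graphs are finite and may have loops and multiple edges. A loop adds $2$ to the degree and does not prevent its vertex from belonging to an independent set.\footnote{Excluding looped vertices, and discarding them from the output, changes $\alpha$ and $\sigma_{DG}$ by at most the number of loops. Under assumption (CA) below this number has bounded mean.} Loops and pairs of parallel edges count as cycles. A \emph{run} of the degree-greedy algorithm may break ties in any way.

\begin{definition}
The \textbf{pruned graph} $R(G)$ is the subgraph of $G$ induced by the vertices that have degree at least $2$ and are not adjacent to a leaf.
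\end{definition}

\begin{definition}
A \textbf{bicycle} is a path $v_1\dots v_k$ on $k\geq1$ distinct vertices together with two further distinct edges, one from $v_1$ and one from $v_k$, each ending at a vertex of the path.
\end{definition}

\begin{lemma}\label{lem:det}
If $R(G)$ contains no bicycle, then every run of the degree-greedy algorithm on $G$ returns a maximum independent set.
\end{lemma}

\paragraph*{Bicycles in the Configuration Model.}
Given degrees $\bar d^{(n)}=(d_1,\dots,d_n)$ with even sum, the graph $G\sim\CM$ is obtained by attaching $d_v$ half-edges to each vertex $v$ and pairing all half-edges uniformly at random. If the partners of some half-edges are revealed, the half-edges left unpaired are again paired uniformly. Let $p^{(n)}_k$ be the proportion of vertices of degree $k$. We write \emph{w.h.p.} for ``with probability tending to $1$'', and we work under the assumption of \cite{JS}.

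\medskip\noindent
\textbf{Convergence assumption (CA):} \emph{there is a random variable $D$, with law $p=(p_k)_{k\geq0}$ and mean $\lambda>0$, such that $p_k^{(n)}\to p_k$ for every $k$ and $\sum_k k^2p_k^{(n)}\to\mathbb{E}(D^2)<\infty$.}
\medskip

For random degrees, such as i.i.d.\ ones, these limits are meant in probability. That case reduces to the deterministic one by conditioning on the degrees along almost surely convergent subsequences, and we use this reduction without further mention.

Under (CA),
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{k>K}k^2p^{(n)}_k=0 .
\end{equation}
In particular, there are $(\lambda+o(1))n$ half-edges and $\max_v d_v^2=o(n)$. Let $G_D(z):=\sum_kp_kz^k$. We call $p$ \emph{subcritical} if $\nu(p):=G_D''(1)/\lambda<1$.

\begin{proposition}\label{prop:count}
In a Configuration Model with $m\geq4$ half-edges, let $U$ be a fixed set of vertices of degree at most $\Delta$. Suppose that, for some $\rho\in(0,1)$,
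\[
S:=\sum_{v\in U}d_v(d_v-1)\leq\rho\,(m-3).
\]
Then the subgraph induced by $U$ contains a bicycle with probability at most
\[
\frac{\Delta^2}{m-1}\sum_{k\geq1}k^2\rho^k .
\]
In particular, if (CA) holds and $p$ is subcritical, then w.h.p.\ $G$ contains no bicycle.
\end{proposition}

\subsection{Characterisation in terms of the degree distribution}

\paragraph*{One application of the pruning.}
The following is the main theorem of \cite{JS}, with the same hypotheses and an exact conclusion.

\begin{theorem}\label{thm:main}
Let $G\sim\CM$ satisfy (CA), and put $Q:=1-p_1/\lambda$. If
\[
\tilde\nu:=G_D''(Q)/\lambda<1,
\]
then w.h.p.\ every run of the degree-greedy algorithm on $G$ returns a maximum independent set. In particular, $\sigma_{DG}(G)=\alpha(G)+\mathcal{O}_{\mathbb{P}}(n^\varepsilon)$ for every $\varepsilon>0$.
\end{theorem}

Janson \cite{Jsimple} proved that $G$ is simple with probability bounded away from $0$ if $\sum_v d_v\to\infty$ and $\sum_v d_v^2=\mathcal{O}(\sum_v d_v)$. Under (CA), statements that hold w.h.p.\ therefore pass to the uniform simple graph with the same degrees.

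\paragraph*{Further applications of the pruning.}
Up to isolated vertices, $R(G)$ is the graph that remains after one application of the map $M_1$ of \cite{JS}. Its degrees can also be found without differential equations. If $Q=0$ it has $o(n)$ vertices, so we leave that case aside.

\begin{theorem}\label{thm:map}
Assume (CA) and $Q>0$, and put $\tilde Q:=\sum_{k\geq2}kp_kQ^k/(\lambda Q^2)$. Given its vertices and their degrees, $R(G)$ is a Configuration Model. For each $i\geq0$, its number of vertices of degree $i$, divided by $n$, converges in probability to
\begin{equation}\label{eq:map}
M_1(p)(i):=\sum_{k\geq\max(2,i)}p_kQ^k\binom{k}{i}\tilde Q^i(1-\tilde Q)^{k-i}.
\end{equation}
Moreover, the degrees of $R(G)$ satisfy (CA), with limit $M_1(p)$ normalised to total mass $1$.
\end{theorem}

This is \cite[Theorem 2.2]{JS} in another form. With $F(z):=\sum_{k\geq2}p_kQ^kz^k$, the sum \eqref{eq:map} equals $\tilde Q^iF^{(i)}(1-\tilde Q)/i!$. Expanding $F(z)=\sum_ja_j(z-1)^j$ turns it into the series $\sum_{j\geq i}a_j(-1)^{j-i}\binom{j}{i}\tilde Q^j$ given there, whenever that series converges.

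When iterating $M_1$ we normalise after each step. The general criterion of \cite{JS} then also holds with an exact conclusion.

\begin{theorem}[General criterion]\label{thm:gc}
Assume (CA). If $M_1^t(p)$ is subcritical for some $t\geq0$, then w.h.p.\ every run of the degree-greedy algorithm on $G$ returns a maximum independent set.
\end{theorem}

\subsection{Erd\H{o}s--R\'enyi graphs}

As in \cite{JS}, the general criterion recovers the known optimality below mean degree $e$ \cite{KS,AFP}.

\begin{corollary}
Let $G$ be an Erd\H{o}s--R\'enyi graph with edge probability $\lambda/n$, where $0<\lambda<e$. Then w.h.p.\ $\sigma_{DG}(G)=\alpha(G)$.
\end{corollary}

\begin{proof}
First consider any law $p$ with $Q>0$. Put $h(z):=1-G_D'(z)/\lambda$, so that $h(1)=0$, $h(0)=Q$ and $Q\tilde Q=Q-h(Q)$. By \eqref{eq:map}, the generating function of $M_1(p)$ is proportional to $\sum_{k\geq2}p_k\phi(z)^k$, where
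\[
\phi(z):=Q(1-\tilde Q+\tilde Qz)=h(Q)+(Q-h(Q))z .
\]
Its derivative is proportional to $Q-h(\phi(z))$. Hence the function that plays the role of $h$ for $M_1(p)$ is
\[
1-\frac{Q-h(\phi(z))}{Q-h(Q)}=\phi^{-1}\big(h(\phi(z))\big).
\]
Since $\nu(p)=-h'(1)$, and $\phi$ is affine with $\phi(1)=h(h(1))$, induction gives
\begin{equation}\label{eq:iter}
\nu(M_1^t(p))=-h'(y_t),\qquad\text{where } y_0:=1,\quad y_{t+1}:=h(h(y_t)),
\end{equation}
as long as the iterates are defined. (The map $h\circ h$ also appears in \cite{CLZ}.)

Now let $p$ be Poisson with mean $\lambda$. All iterates have unbounded support, so they are all defined. With $f(u):=e^{-\lambda u}$ and $u_t:=1-y_t$, we have $u_{t+1}=f(f(u_t))$ and $-h'(y_t)=\lambda f(u_t)$. Writing $x=\lambda f(u)$, we get $0\leq(f\circ f)'(u)=\lambda xe^{-x}\leq\lambda/e<1$. Thus $u_t$ converges to the fixed point $u_*$ of $f$, and $\nu(M_1^t(p))\to\lambda u_*$. This limit is below $1$ because $\lambda u_*e^{\lambda u_*}=\lambda<e$.

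The degrees of $G$ satisfy (CA) with limit $p$, and given its degrees $G$ is a uniform simple graph. So Theorem \ref{thm:gc} applies.
\end{proof}

\subsection{Other applications}

\paragraph{Heavy tails.}
It was conjectured in \cite[Section 4]{JS} that the second moment assumption can be dropped. Our proof gives this with one more estimate.

\begin{proposition}\label{prop:heavy}
If $0<p_1<\lambda$, then Theorems \ref{thm:main} and \ref{thm:map} remain true for $G\sim\CM$ when the second moment condition on $G$ is weakened to $\sum_kkp^{(n)}_k\to\lambda<\infty$.
\end{proposition}

\paragraph{Power-law distributions.}
Let $p_k=p_1k^{-\tau}$ for $k\geq1$, with $p_1>0$ and $\tau>2$. Then $k(k-1)p_k<p_1$, and so
\[
G_D''(Q)<p_1\sum_{k\geq2}Q^{k-2}=\frac{p_1}{1-Q}=\lambda .
\]
Hence the degree-greedy algorithm is w.h.p.\ optimal for every exponent $\tau>2$. The range treated in \cite{JS} is $\tau>3$.

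\section{Proofs}

Theorem \ref{thm:main} is proved in the first four subsections. The last three concern only the additional results.

\subsection{Proof of Lemma \ref{lem:det} on deterministic graphs}\label{sec:det}

Fix a run of the algorithm.

\smallskip\noindent
\emph{(i) A remaining graph $H$ of minimum degree at least $2$ contains no bicycle.} No vertex of degree at most $1$ in $G$ belongs to $H$. A leaf of $G$ can only be deleted by selecting it or its neighbour, and after either choice the neighbour is gone. Hence $H\subseteq R(G)$.

\smallskip\noindent
\emph{(ii) Such a graph $H$ is a disjoint union of cycles.} Each component contains a cycle $C$. If the component is not $C$ itself, some edge $e\notin C$ meets $C$ at a vertex $x$. Start at the successor of $x$ on $C$, follow $C$ to $x$, leave along $e$, and continue along unused edges until a vertex is first repeated. This is possible because all degrees are at least $2$. The walk and the unused edge of $C$ form a bicycle, contradicting (i).

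\smallskip\noindent
\emph{(iii) Each selected vertex $v$ lies in a maximum independent set of the current remaining graph.} If $v$ has degree at most $1$, take any maximum independent set, remove the neighbour of $v$ if it is present, and add $v$. Otherwise the remaining graph is a disjoint union of cycles by (ii), and we can rotate a maximum independent set along the cycle through $v$.

\smallskip
By (iii), each step lowers the independence number of the remaining graph by exactly $1$. The run therefore has $\alpha(G)$ steps. \qed

\subsection{Proof of Proposition \ref{prop:count}}

A bicycle on $k$ vertices of $U$ is specified by distinct vertices $v_1,\dots,v_k$, an ordered pair $(a_i,b_i)$ of distinct half-edges at each $v_i$, and two further half-edges $x,y$ at these vertices. Its edges are the $k+1$ disjoint pairs
\[
xa_1,\quad b_1a_2,\quad\dots,\quad b_{k-1}a_k,\quad b_ky,
\]
which are all present with probability $1/\big((m-1)(m-3)\cdots(m-2k-1)\big)$.

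Each $v_i$ contributes at least $2$ to $S$. Hence $2k\leq S$, and once $j$ of the triples $(v_i,a_i,b_i)$ are chosen there are at most $S-2j$ choices for the next. There are at most $(k\Delta)^2$ choices for $(x,y)$. Since $S-2j\leq\rho(m-3-2j)$, the expected number of bicycles on $k$ vertices of $U$ is at most
\[
\frac{(k\Delta)^2}{m-1}\prod_{j=0}^{k-1}\frac{S-2j}{m-3-2j}\leq\frac{\Delta^2}{m-1}\,k^2\rho^k .
\]
Summing over $k$ proves the bound. For the last assertion, let $U$ be the set of all vertices. Then $S/m\to\nu(p)<1$ and $\max_vd_v^2=o(m)$. \qed

\subsection{A law of large numbers}

The next lemma is a general form of the second moment computation in \cite{JS}.

\begin{lemma}\label{lem:lln}
Fix $k\geq1$ and $0\leq i\leq k$. Among $m\to\infty$ half-edges, mark $(q+o(1))m$, and choose $N$ disjoint sets of $k$ half-edges each. Then pair all the half-edges uniformly. The number of chosen sets in which exactly $i$ half-edges have a marked partner is
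\[
Nb+o_{\mathbb{P}}(m),\qquad\text{where } b:=\binom{k}{i}q^i(1-q)^{k-i}.
\]
\end{lemma}

\begin{proof}
Reveal, one at a time, the partners of the half-edges in one or two of the sets. Whatever has been revealed so far, the next partner lies in these sets with probability $\mathcal{O}(1/m)$ and is marked with probability $q+o(1)$. So each set is counted with probability $b+o(1)$, and any two sets are both counted with probability $b^2+o(1)$, uniformly over the sets. As $N\leq m$, the count has mean $Nb+o(m)$ and variance $o(m^2)$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{lem:det}, it suffices to show that w.h.p.\ $R(G)$ contains no bicycle. If $Q=0$ then $\nu(p)=0$, and Proposition \ref{prop:count} applies to $G$ itself. So assume $Q>0$.

Reveal the partners of all the leaves. This determines the vertex set $U$ of $R(G)$. Let $m$ be the number of half-edges still unpaired. They include all the half-edges of $U$, and their pairing is uniform. Let $N_k$ be the number of vertices of $U$ that have degree $k$ in $G$.

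We apply Lemma \ref{lem:lln} to the pairing of $G$, marking the half-edges that do not belong to leaves, so that $q=Q$. Now $m$ counts the marked half-edges with a marked partner. For $k\geq2$, $N_k$ counts the vertices of degree $k$ all of whose half-edges have marked partners. Therefore
\begin{equation}\label{eq:lln}
m/n\pto\lambda Q^2,\qquad N_k/n\pto p_kQ^k\quad(k\geq2).
\end{equation}
Since $N_k\leq np_k^{(n)}$, \eqref{eq:tail} allows us to sum over $k$. For $S:=\sum_{k\geq2}k(k-1)N_k$ this gives
\[
\frac{S}{m}\pto\frac{\sum_{k\geq2}k(k-1)p_kQ^k}{\lambda Q^2}=\frac{G_D''(Q)}{\lambda}=\tilde\nu .
\]
Fix $\rho\in(\tilde\nu,1)$. W.h.p.\ the revealed pairs are such that $S\leq\rho(m-3)$ and $m\geq\lambda Q^2n/2$. Given any such outcome, Proposition \ref{prop:count}, applied to the $m$ unpaired half-edges, shows that $R(G)$ contains a bicycle with probability
\[
\mathcal{O}\Big(\max_{v\in U}d_v^2/n\Big)=o(1).
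\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:map}}\label{sec:map}

We keep the notation of Section \ref{sec:main}. Note that \eqref{eq:lln} did not use the hypothesis $\tilde\nu<1$. After the partners of the leaves, reveal those of all other half-edges outside $U$. The half-edges left unpaired are exactly those of $R(G)$, and their pairing is uniform. This proves the first assertion.

Next condition only on the partners of the leaves, and mark the half-edges of $U$. Their proportion among the $m$ unpaired half-edges is $\sum_kkN_k/m\pto\tilde Q$. The degree in $R(G)$ of a vertex of $U$ is its number of half-edges with a marked partner. By Lemma \ref{lem:lln} and \eqref{eq:lln}, the number of vertices of $U$ with degree $k\geq2$ in $G$ and degree $i\leq k$ in $R(G)$ is
\[
n\,p_kQ^k\binom{k}{i}\tilde Q^i(1-\tilde Q)^{k-i}+o_{\mathbb{P}}(n).
\]
Vertices with $k>K$ contribute at most $\sum_{k>K}k^2N_k$ both to the number of vertices of $R(G)$ and to the sum of its squared degrees. By \eqref{eq:tail} we may therefore sum over $k$. We obtain \eqref{eq:map}, together with the convergence of the total mass and of the second moment. Finally, $Q>0$ implies that $p_k>0$ for some $k\geq2$. Hence $\tilde Q>0$, and $M_1(p)$ has positive mass and positive mean. \qed

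\subsection{Proof of Theorem \ref{thm:gc}}

Take the least such $t$. The earlier iterates have $\nu\geq1$, and hence $Q>0$. Applying Theorem \ref{thm:map} $t$ times and then Proposition \ref{prop:count}, we see that w.h.p.\ $R^t(G)$ contains no bicycle.

Fix a run, and let $H$ be its first remaining graph, possibly empty, with no vertex of degree at most $1$. It suffices to prove that $H\subseteq R^t(G)$. Indeed, later remaining graphs are subgraphs of $H$, so statement (i) of Section \ref{sec:det} then holds and the rest of that proof is unchanged. The inclusion is a form of the known fact that the outcome of leaf removal does not depend on the order \cite{BG}. We prove it directly.

Call $(\ell,u)$ a \emph{pendant pair} if, for some $s\geq0$, $\ell$ is a leaf of $R^s(G)$ and $u$ is its neighbour there. We claim that no step on the way to $H$ deletes the first vertex of a pendant pair while the second survives.

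Suppose otherwise, and consider the first such step. Let $(\ell,u)$ be the pair, in $R^s(G)$, and let $w$ be the selected vertex. As $u$ survives, $w\notin\{\ell,u\}$. As $w$ has current degree at most $1$, its only current neighbour is $\ell$. The only neighbour of $\ell$ in the induced subgraph $R^s(G)$ is $u$, so $w$ lies in $R^r(G)$ but not in $R^{r+1}(G)$ for some $r<s$. Its neighbour $\ell$ lies in $R^{r+1}(G)$, so $w$ is neither isolated nor a leaf in $R^r(G)$. Hence $w$ is adjacent to a leaf $\ell'\neq\ell$ of $R^r(G)$. An earlier step must then have deleted $\ell'$ while $w$ survived, which is a contradiction.

Now suppose that $H\subseteq R^s(G)$. Then $H$ contains no isolated vertex or leaf of $R^s(G)$. By the claim it does not contain the neighbour of such a leaf either, so $H\subseteq R^{s+1}(G)$. Induction on $s$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:heavy}}

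When $Q>0$, Sections \ref{sec:main} and \ref{sec:map} use the second moment only to truncate sums involving $N_k$ and to ensure that $\max_{v\in U}d_v^2/n\pto0$. By Markov's inequality, both uses are covered by
\begin{equation}\label{eq:heavy}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k>K}k^2\,\mathbb{E}(N_k)=0 .
\end{equation}
Pair the half-edges of a vertex of degree $k\geq2$ one at a time. This takes at least $k/2$ pairings. For large $n$, as long as no leaf has been hit, each pairing hits one with probability at least $c:=p_1/(2\lambda)$. Thus $\mathbb{E}(N_k)\leq np_k^{(n)}(1-c)^{k/2}$. The normalised sum in \eqref{eq:heavy} is therefore at most $\sup_{k>K}k^2(1-c)^{k/2}$, which tends to $0$. \qed

\section{Possible extensions}

The union bound needs $\rho<1$. It gives no information when the parameters in \eqref{eq:iter} decrease to exactly $1$, as they do for Erd\H{o}s--R\'enyi graphs of mean degree $e$. It would be interesting to know the order of $\alpha(G)-\sigma_{DG}(G)$ in that case.

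Proposition \ref{prop:heavy} concerns the multigraph. When the variance is infinite, the probability that it is simple tends to $0$, so the corresponding statement for uniform simple graphs would need a separate argument.

\begin{thebibliography}{99}

\bibitem{AFP} J.~Aronson, A.~Frieze and B.~Pittel. Maximum matchings in sparse random graphs: Karp--Sipser revisited. \emph{Random Structures Algorithms}, 12:111--177, 1998.

\bibitem{BG} M.~Bauer and O.~Golinelli. Core percolation in random graphs: a critical phenomena analysis. \emph{Eur. Phys. J. B}, 24:339--352, 2001.

\bibitem{BJM} P.~Bermolen, M.~Jonckheere and P.~Moyal. The jamming constant of uniform random graphs. \emph{Stochastic Process. Appl.}, 127:2138--2178, 2017.

\bibitem{BJL} G.~Brightwell, S.~Janson and M.~Luczak. The greedy independent set in a random graph with given degrees. \emph{Random Structures Algorithms}, 51:565--586, 2017.

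\bibitem{CLZ} A.~Chatterjee, J.~H.~Lee and H.~Zhu. Asymptotic size of the Karp--Sipser core in configuration model. arXiv:2508.19453, 2025.

\bibitem{CR} V.~Chv\'atal and B.~Reed. Mick gets some (the odds are on his side). In \emph{Proc. 33rd FOCS}, pages 620--627, 1992.

\bibitem{CFS} C.~Cooper, A.~Frieze and G.~B.~Sorkin. Random 2-SAT with prescribed literal degrees. \emph{Algorithmica}, 48:249--265, 2007.

\bibitem{HR} M.~M.~Halld\'orsson and J.~Radhakrishnan. Greed is good: approximating independent sets in sparse and bounded-degree graphs. \emph{Algorithmica}, 18:145--163, 1997.

\bibitem{Jsimple} S.~Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.}, 18:205--225, 2009.

\bibitem{Jsus} S.~Janson. Susceptibility of random graphs with given vertex degrees. arXiv:0911.2636, 2009.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

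\bibitem{JS} M.~Jonckheere and M.~S\'aenz. Asymptotic optimality of degree-greedy discovering of independent sets in Configuration Model graphs. \emph{Stochastic Process. Appl.}, 131:122--150, 2021. Our references are to the preprint arXiv:1808.10358.

\bibitem{KS} R.~M.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. In \emph{Proc. 22nd FOCS}, pages 364--375, 1981.

\bibitem{W} N.~C.~Wormald. Differential equations for random processes and random graphs. \emph{Ann. Appl. Probab.}, 5:1217--1235, 1995.

\end{thebibliography}

\end{document}
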